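\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Improved lower bounds for square packing\\ and two other online variants of bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the asymptotic competitive ratio of every deterministic online algorithm for square packing exceeds $1.8437$. The previous lower bound was approximately $1.7515$. We also improve the lower bounds for bin packing with known optimal cost and for class constrained bin packing. All proofs can be verified by hand.
\end{abstract}

\section{Introduction}

In online bin packing, items arrive one at a time, and each must be assigned to a bin before the next one is revealed. The cost is the number of non-empty bins. We write $ALG(I)$ and $OPT(I)$ for the costs of an online algorithm and of an optimal offline solution on an input $I$. The (asymptotic) \emph{competitive ratio} of the algorithm is
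\[ R=\limsup_{Q\to\infty}\ \sup_{I:\,OPT(I)=Q}\frac{ALG(I)}{Q}. \]
All algorithms in this paper are deterministic.

Classical lower bounds use batches of identical items whose sizes are fixed in advance \cite{Vliet}. In an adaptive construction, the size of an item depends on how the earlier items were packed. Such inputs were developed for bin packing with cardinality constraints \cite{BCKK,FK,Card}. Balogh, B\'ek\'esi, D\'osa, Epstein and Levin \cite{Var} applied them to three other problems, and to our knowledge their bounds have remained the best ones. We improve all of these bounds.

In \emph{bin packing with known optimal cost} (K-O), the items have sizes in $(0,1]$, the bins have capacity $1$, and the algorithm is told $OPT(I)$ in advance. The lower bound of \cite{Var} is $87/62\approx1.4032$. We raise it to $1.4066$.

In \emph{square packing} (SP), the items are squares. They are packed into unit squares, parallel to the axes and with disjoint interiors. The lower bound was raised from $4/3$ \cite{CR} to $1.6406$ \cite{ES}, to $1.680783$ \cite{BHSVW}, and then to $1.7515445$ \cite{Var}. The best known upper bound is $2.0885$, due to Epstein and Mualem \cite{EM}. Our main result is a lower bound of $1.8437$, which closes more than a quarter of this gap.

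In \emph{class constrained bin packing} (CLCBP) \cite{ST,EIL}, one-dimensional items also have colors, and a bin may contain at most $t$ colors. The lower bounds of \cite{Var} are $1.717668$ for $t=2$ and $1.808142$ for $t=3$. We prove a bound for every $t\ge2$, which gives $1.7364$ and $1.8151$ in these two cases.

Our inputs keep the final stage of the inputs of \cite{Var}: adaptively chosen items just above $1/3$, followed by one of two kinds of items above $1/2$. The main change is in the items that precede this stage. Chains of sizes in which smaller squares can replace larger ones appear in the non-adaptive bound of \cite{BHSVW}. Instead of enumerating packing patterns, we assign weights to items and prices to bins, as was done for branching inputs in \cite{Classic}. The only adaptive tool that we need is the following form of the binary search of \cite{FK,Card}.

\begin{lemma}\label{search}
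Let $\alpha<\beta$ be rational and let $\delta=(\beta-\alpha)/2^{n+1}$. Suppose that $n$ items are presented, that the size of the $i$th item is determined by a number $x_i$, and that each item is declared \emph{large} or \emph{small} after it is packed. The adversary can choose rational $x_i\in(\alpha,\beta)$ so that, for some rational $\theta\in(\alpha,\beta)$, all large items have $x_i\ge\theta+\delta$ and all small items have $x_i\le\theta-\delta$. If $(\alpha,\beta)=(0,2^{n+1})$, all these numbers are integers.
\end{lemma}
\begin{proof}
Maintain an interval, initially $(\alpha,\beta)$, and let $x_i$ be its midpoint. Keep the lower half if the item is large and the upper half otherwise. Let $\theta$ be the midpoint of the final interval.
\end{proof}

Section~\ref{sp}, which contains the main result, can be read independently of Section~\ref{ko}.

\section{Online bin packing with known optimal cost (K-O)}\label{ko}

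\begin{theorem}\label{thko}
Every online algorithm for K-O has competitive ratio larger than $1.4066$.
\end{theorem}

The input starts with small items whose sizes roughly double from batch to batch. They take the place of the items of size about $1/7$ in \cite{Var}. Items just above $1/3$ follow. At several points, the input may end with a batch of items above $1/2$.

Let $1\le k\le4$. We use $k=4$ here and $k=1$ in Section~\ref{cl}. Let $m_i=6\cdot2^i$ and $\eps=10^{-7}$, and let $M$ be large and divisible by all the denominators that occur below. Batches $k+1,k,\dots,1$ arrive in this order, and each has $M$ items. The items of batch $k+1$ have size $\frac1{m_k+1}+\eps$, and those of batch $i\le k$ have size $\frac1{m_i}+\eps$.

Then $M$ items, called $T$-items, arrive. Their sizes are given by Lemma~\ref{search} on the interval $(\frac13,\frac13+\eps)$, where a $T$-item is large if it is packed into an empty bin. Let $\theta$ be the resulting threshold, let $L$ be the number of large $T$-items, and let $g=\max\{M/4,\lceil L/2\rceil\}$. We consider the following inputs.

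\begin{center}
\begin{tabular}{l|l|l|c}
Input & Ends after & Followed by & $V$\\\hline
$F$ & batch $k+1$ & nothing & $M/m_k$\\
$I_i$, $1\le i\le k$ & batch $i$ & $n_i=M-\frac{M}{m_i-1}$ items of size $1-\frac1{m_i}$ & $M$\\
$I_0$ & batch $1$ & $n_0=M$ items of size $1-\frac1{m_0}=\frac56$ & $M$\\
$F'$ & batch $1$ & nothing & $M/6$\\
$J_1$ & the $T$-items & nothing & $M/2$\\
$J_2$ & the $T$-items & $M$ items of size $\frac12+\eps$ & $M$\\
$J_3$ & the $T$-items & $M-g$ items of size $1-\theta$ & $M$
\end{tabular}
\end{center}
The items in the third column are called \emph{final} items.

\begin{lemma}\label{opt1}
Each of these inputs can be packed into the number $V$ of bins stated in the table, with free space at least $\sigma=\eps/2^{M+1}$ in every bin.
\end{lemma}
\begin{proof}
For $0\le i\le k$, an \emph{$i$-group} consists of one item from each of the batches $k+1,\dots,i+1$. Its size is at most
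\[ \frac1{m_i}-\frac1{m_k(m_k+1)}+5\eps<\frac1{m_i}-100\eps. \]
For $F$, pack $m_k$ items per bin. For $F'$, pack six $0$-groups per bin. For $I_i$, pack every final item with an $i$-group. If $i\ge1$, add $M/(m_i-1)$ bins, each with $m_i-1$ items of batch $i$ and an $i$-group. For $J_1$, pack two $T$-items and two $0$-groups per bin. For $J_2$, pack a final item, a $T$-item and a $0$-group per bin.

For $J_3$, use $g$ bins with two $T$-items and two $0$-groups each, and put all large $T$-items in these bins. Each of the other $M-g$ bins gets a final item. Among them, $M-2g$ bins also get a small $T$-item, and $M/2-g$ others get two $0$-groups. There are enough bins because $g\ge M/4$.
\end{proof}

We turn to the algorithm. Let $Y_i$ be its number of bins after batch $i$, and let $Y=Y_1$, so that $ALG(J_1)=Y+L$.

\begin{lemma}\label{master}
Every online algorithm satisfies
\begin{equation}\label{eq1}
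\frac{Y_{k+1}}{m_k}+\sum_{i=0}^k\frac{ALG(I_i)-n_i}{m_i}+\frac{ALG(J_2)-M}3+\frac{ALG(J_3)-(M-g)}3\ \ge\ \frac M2 .
\end{equation}
\end{lemma}
\begin{proof}
An item of batch $i\le k$ has weight $1/m_i$, and an item of batch $k+1$ has weight $1/m_k$. The $T$-items and the final items of $J_2$ have weight $1/3$. The \emph{nominal size} of any of these items is its size without the perturbation of at most $\eps$. Put $d_j=1/m_j$ for $0\le j\le k$, and $d_{k+1}=0$. We use the following fact.

\medskip\noindent
$(*)$ \emph{Let $j\ge1$, and let $0<x\le1$ be a multiple of $1/m_{\min\{j,k\}}$. Any set of weighted items that uses no batch numbered above $j$, and has total nominal size below $x$, has weight at most $x-d_j$.}

\medskip\noindent
Indeed, the weight is a multiple of $1/m_{\min\{j,k\}}$. For $j\le k$ it is below $x$, and for $j=k+1$ it is below $(1+1/m_k)x\le x+1/m_k$.

Consider a bin that is non-empty after the $T$-items have arrived, and let $\tau$ be its number of $T$-items. Let $\beta_i=1$ if, in $I_i$, the bin is non-empty before the final items arrive and receives one of them, and let $\beta_i=0$ otherwise. Define $\gamma_2$ and $\gamma_3$ in the same way for $J_2$ and $J_3$.

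Clearly $\tau+\gamma_2\le2$. A bin with a $T$-item contains a large $T$-item, or contains both a $T$-item and an item of an earlier batch. In either case its load exceeds $\theta$, so $\gamma_3=0$. Hence $\tau+\gamma_2+\gamma_3\le2$ for every bin.

Let $G_j$ be the weight of the items of batches $1,\dots,j$ in the bin, plus
\[ \sum_{i=0}^{\min\{j,k\}}\frac{\beta_i}{m_i}+\frac{\tau+\gamma_2+\gamma_3}3 . \]
We show by induction that $G_j\le1-d_j$. For $j=0$ we have $G_0\le\frac16+\frac23$. Let $j\ge1$.

Suppose that $\beta_i=1$ for some $i\le\min\{j,k\}$, and take the largest such $i$. By $(*)$, the items of batches $j,\dots,i+1$ in the bin have weight at most $1/m_i-d_j$. It therefore suffices to show that $G_i\le1-1/m_i$. This is known for $i=0$. For $i\ge1$ the bin has no item of batch $i$, so $G_i=1/m_i+G_{i-1}\le1-1/m_i$.

Now suppose that all these $\beta_i$ vanish. If $\gamma_3=1$, the items of batches $1,\dots,j$ have total size at most $\theta<\frac13+\eps$. Their nominal size is then below $\frac13$, and $(*)$ gives $G_j\le(\frac13-d_j)+\frac23$. If $\gamma_3=0$, then $G_j$ is the weight of items that share a bin in $J_2$, and we apply $(*)$ with $x=1$. This completes the induction.

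Sum $G_j\le1-d_j$ over the bins opened in batch $j$, for all $j\geq 1$, and add $(\tau+\gamma_2+\gamma_3)/3\le2/3$ for the $L$ bins opened by $T$-items. The right-hand sides add up to
\[ \frac{Y_{k+1}}{m_k}+\sum_{i=1}^k\frac{Y_i}{m_i}+\frac{Y}{m_0}+\frac23(Y+L). \]
On the left, the batches and the $T$-items contribute $M/6+M/3$. Finally, the cost of an input with final items equals the number of bins before these items, plus the number of final items, minus the number of final items packed into old bins. This gives \eqref{eq1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thko}]
Announce the optimal cost $M$. As in \cite{Var}, any input $I$ of the table can be completed with items of size $1$ until its optimal cost is exactly $M$. The algorithm then pays at least $M+ALG(I)-V(I)$. So it suffices to bound a convex combination of the differences $ALG(I)-V(I)$ from below. Take $k=4$.

If $L\le M/2$, then $g=M/4$. The coefficients of $ALG(F)=Y_{k+1}$, $ALG(I_i)$, $ALG(J_2)$ and $ALG(J_3)$ in \eqref{eq1} add up to $1$. The corresponding combination of differences is at least
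\[ \Big(\frac12-\frac1{12}-\frac1{96^2}-\frac1{132}-\frac1{552}-\frac1{2256}-\frac1{9120}\Big)M>0.40661M. \]

Let $L>M/2$. Both $Y_{k+1}$ and $ALG(I_i)-n_i$ are at most $Y$. Thus, the first term of \eqref{eq1} and the terms with $i\ge1$ add up to at most $Y/6=(ALG(J_1)-L)/6$. Since $g\le(L+1)/2$, we obtain
\[ \tfrac16ALG(J_1)+\tfrac16ALG(I_0)+\tfrac13ALG(J_2)+\tfrac13ALG(J_3)\ge\tfrac43M-\tfrac16 . \]
The same combination of the values $V$ is $\frac{11}{12}M$, so the difference is at least $\frac5{12}M-\frac16$. Letting $M$ grow proves the theorem.
\end{proof}

\section{Online square packing (SP)}\label{sp}

\begin{theorem}\label{thsp}
Every online algorithm for SP has competitive ratio larger than $1.8437$. This holds even if the algorithm may rearrange the items inside each bin at any time.
\end{theorem}

The input ends with items of side just above $1/3$, followed by items of side either just above $1/2$ or just below $2/3$. In \cite{Var}, these are preceded by items of side just above $1/4$. A bin can hold nine such items, and it can hold five while leaving room for a square of side about $2/3$. We use items of side just above $1/6$, for which these numbers are $25$ and $9$, so leaving room is more expensive. In an offline bin with a square of side about $2/3$ and three squares of side about $1/3$, the free space can be made into one rectangle. This rectangle holds three of our items. Three earlier batches fill the rest of it almost completely.

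We now define the input. Let $K\ge2000$ be an integer and let $\eps=1/K$. Let $N\ge K$ be divisible by $144\cdot169$, and put
\[ z=257N\Big(\frac1{144}-\frac1{169}\Big)=\frac{6425}{24336}N. \]
The following batches arrive in the order $0,1,2,3,4$.

\begin{center}
\begin{tabular}{c|c|c|c|c}
Batch & Number of items & Side & Weight of an item & Price of a bin\\\hline
0 & $zK^2$ & $\eps$ & $169\eps^2$ & 169\\
1 & $257N$ & $\frac1{13}+\eps$ & 1 & 144\\
2 & $219N$ & $\frac1{12}+\eps$ & 1 & 121\\
3 & $81N$ & $\frac16+\eps$ & 4 & 100\\
4 & $61N$ & in $(\frac13,\frac13+\frac\eps2)$ & -- & 64
\end{tabular}
\end{center}

For a bin $B$ of the algorithm, let $\pi(B)$ be the price listed for the batch in which $B$ is opened. Let $u(B)$ be the total weight of its items from batches $0$ to $3$. Call $B$ \emph{light} if $u(B)\le\pi(B)-64$. In particular, every bin opened in batch $4$ is light.

The items of batch $4$ are called $T$-items. Their sides are given by Lemma~\ref{search} on the interval $(\frac13,\frac13+\frac\eps2)$, where a $T$-item is large if it is the first $T$-item of a light bin. Let $\theta$ be the threshold and let $L$ be the number of large $T$-items. Put
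\[ L'=\max\{16N,\,12\lceil L/12\rceil\},\qquad\text{so that } L\le L'\le61N. \]

There are six inputs. For $0\le j\le3$, the input $I_j$ stops after batch $j$. The other two contain all five batches, followed by \emph{final} items. In $I_4$ there are $n_4=61N/3$ final items of side $\frac12+\eps$. In $I_5$ there are $n_5=(61N-L')/3$ final items of side $1-\theta$.

\begin{lemma}\label{opt2}
We have $OPT(I_j)\le U_j+O(\eps N)$, with an absolute implied constant, where
\[ U_0=z,\quad U_1=\frac{257N}{144},\quad U_2=\frac{476N}{144},\quad U_3=\frac{800N}{144},\quad U_4=\frac{61N}3,\quad U_5=19N. \]
\end{lemma}
\begin{proof}
The claim for $I_0$ is clear. For the other inputs, we first ignore batch $0$.

A $p\times q$ \emph{board} is a rectangle divided into $p$ columns and $q$ rows. The last column and the last row have width $\frac1{13}+\eps$, and all others have width $\frac1{12}+\eps$. Its dimensions are $\frac p{12}-\frac1{156}+p\eps$ and $\frac q{12}-\frac1{156}+q\eps$. A cell is \emph{regular} if it is in neither the last row nor the last column. Starting from the first row and column, we group regular cells into as many disjoint $2\times2$ \emph{blocks} as possible.

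A block can hold an item of batch $3$, a regular cell can hold an item of batch $2$, and any cell can hold an item of batch $1$. The \emph{capacity} of a bin is the vector that counts its free blocks, its free regular cells, and all its free cells. We use four kinds of bins.

\begin{itemize}
\item[(a)] An empty bin contains a $12\times12$ board, since $12\eps<\frac1{156}$. Its capacity is $(25,121,144)$.

\item[(b)] On this board, place four $T$-items on the first eight rows and columns, each on $4\times4$ cells. The capacity is $(9,57,80)$.

\item[(c)] On the same board, place a final item of $I_4$ on the cells $[1,6]\times[1,6]$. Place three $T$-items on $[7,10]\times[1,4]$, $[1,4]\times[7,10]$ and $[7,10]\times[7,10]$. The capacity is $(4,37,60)$.

\item[(d)] Place a final item of $I_5$ on $[\theta,1]^2$. Place three small $T$-items inside
\[ [1-2\theta,1-\theta]\times[0,\theta],\qquad[1-\theta,1]\times[0,\theta],\qquad[0,\theta]\times[1-\theta,1]. \]
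The rectangle $[0,1-2\theta]\times[0,1-\theta]$ is free. Its sides exceed $\frac13-\eps$ and $\frac23-\eps$, so it contains a $4\times8$ board. The capacity is $(3,21,32)$.
\end{itemize}

By packing batch $3$ first, then batch $2$, and then batch $1$, we can pack these batches whenever the total capacity is at least
\[ (81,\ 4\cdot81+219,\ 4\cdot81+219+257)N=(81,543,800)N \]
in every coordinate. For $I_1$ and $I_2$, the requirements are only $(0,0,257)N$ and $(0,219,476)N$.

For $j=1,2,3$, the requirement of $I_j$ is met by $U_j$ bins of kind (a). For $I_4$ it is met by $61N/3$ bins of kind (c). For $I_5$ we use $L'/4$ bins of kind (b), which contain all large $T$-items, and $n_5$ bins of kind (d). If $L'=16N$, there are $19N$ bins, and their capacity is
\[ 4N(9,57,80)+15N(3,21,32)=(81,543,800)N. \]
Increasing $L'$ by $12$ replaces four bins of kind (d) by three of kind (b). This reduces the number of bins and increases every coordinate of the capacity.

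It remains to pack batch $0$. In a bin of any of the four kinds, the area not covered by $T$-items and final items is $1/144$ times the number of free cells, up to $O(\eps)$. Up to $O(\eps)$, an item of batch $3$ has area $4/144$, an item of batch $2$ has area $1/144$, and an item of batch $1$ has area $1/169$. The total area that is still free is therefore at least
\[ 257N\Big(\frac1{144}-\frac1{169}\Big)-O(\eps N)=z-O(\eps N). \]
Divide each bin into $K^2$ squares of side $\eps$. An item of side $s$ overlaps at most $(sK+2)^2$ of them, and each bin has at most $144$ items so far. Hence the unobstructed squares have total area at least $z-O(\eps N)$. We fill them with items of batch $0$, and pack the rest of this batch into $O(\eps N)$ additional bins.
\end{proof}

Next, consider a bin $B$ that the algorithm has opened by the end of batch $4$. Write $u=u(B)$ and $\pi=\pi(B)$. Let $\tau$ be its number of $T$-items, and let $\lambda\in\{0,1\}$ be its number of large $T$-items. For $j=4,5$, let $\beta_j\in\{0,1\}$ be the number of final items that it receives in $I_j$.

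\begin{lemma}\label{points}
(i) We have $u+16\tau+16\beta_4\le\pi$. (ii) If $\beta_5=1$, then $B$ is light.
\end{lemma}
\begin{proof}
For this proof, give weight $16$ to the $T$-items and to the final items of $I_4$, and weight $64$ to the final items of $I_5$. The weight of every item is at most $169$ times its area; for the final items of $I_5$, note that $1-\theta>\frac8{13}$. Both claims follow if $B$ is opened in batch $0$.

For the other bins we count points. Let $0=x_0<x_1<\dots<x_m=1$, and consider the $(m-1)^2$ points $(x_a,x_b)$ with $1\le a,b\le m-1$. Suppose that $j\le m$ and $x_{i+j}-x_i<s$ for all $0\le i\le m-j$. Then every square of side $s$ in the bin has at least $j^2$ of these points in its interior. Different items in one packing contain different points.

If $B$ is opened in batch $1$, $2$, $3$ or $4$, take $m=13$, $12$, $6$ or $3$, respectively. Give each point the value $1$, $1$, $4$ or $16$, respectively. In each case the total value is $\pi$.

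For (i), take $x_i=i/m$. The table gives lower bounds on the value covered by each kind of item that can occur in $B$.
\begin{center}
\begin{tabular}{c|cccc}
$m$ & batch 1 & batch 2 & batch 3 & side above $1/3$\\\hline
13 & 1 & 1 & 4 & 16\\
12 & -- & 1 & 4 & 16\\
6 & -- & -- & 4 & 16\\
3 & -- & -- & -- & 16
\end{tabular}
\end{center}
Every item covers at least its weight, which proves (i).

Claim (ii) is trivial for $m=3$. For $m=13$ we use the same points, since the final item covers at least $8^2$ of them. For $m\in\{6,12\}$ we shift the points:
\[ x_i=\frac im+\frac\eps2\quad\Big(1\le i\le\frac m2\Big),\qquad x_i=\frac im-\frac\eps2\quad\Big(\frac m2<i<m\Big). \]
Then $x_{i+j}-x_i\le j/m+\eps/2$ for all $i$ and $j$, so the items of batches $2$ and $3$ still cover at least their weights. For $j=2m/3$ we have $x_{i+j}-x_i\le\frac23-\frac\eps2<1-\theta$. The final item therefore covers at least $(2m/3)^2$ points, whose value is $64$. Thus $u+64\le\pi$.
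\end{proof}

\begin{lemma}\label{two}
Every such bin satisfies
\begin{align}
u+16\tau+16\beta_4+48\beta_5&\le\pi,\label{eqA}\\
u+64\lambda+64\beta_5&\le\pi.\label{eqB}
\end{align}
\end{lemma}
\begin{proof}
Suppose that $\beta_5=1$. Then $B$ is light. It has no large $T$-item, because two squares whose sides add up to more than $1$ cannot share a bin. The first $T$-item of a light bin is large, so $\tau=\lambda=0$. Both left-hand sides are then at most $u+64\le\pi$.

Suppose that $\beta_5=0$. Then \eqref{eqA} is Lemma~\ref{points}(i), which also gives \eqref{eqB} if $\lambda=0$. If $\lambda=1$, the bin is light, and \eqref{eqB} holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thsp}]
Let $Y$ be the number of bins after batch $4$, and let
\[ P=25\,ALG(I_0)+23\,ALG(I_1)+21\,ALG(I_2)+36\,ALG(I_3). \]
The coefficients are the differences of consecutive prices, so $\sum_B\pi(B)=P+64Y$. The total weight of batches $0$ to $3$ is
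\[ W=169z+800N>844.618N. \]
For $j=4,5$ we have $ALG(I_j)=Y+n_j-\sum_B\beta_j$. Summing \eqref{eqA} and \eqref{eqB} over the bins gives
\begin{align}
P+16\,ALG(I_4)+48\,ALG(I_5)&\ge W+16\cdot61N+16n_4+48n_5,\label{eqC}\\
P+64\,ALG(I_5)&\ge W+64L+64n_5.\label{eqD}
\end{align}

Assume that the competitive ratio $R$ is at most $2$, as otherwise we are done. All six inputs have optimal cost at least $z=\Omega(N)$. By Lemma~\ref{opt2}, $ALG(I_j)\le R\,U_j+O(\eps N)$ for fixed $K$ and sufficiently large $N$. We also have
\[ 25U_0+23U_1+21U_2+36U_3=\Big(\frac{160625}{24336}+\frac{44707}{144}\Big)N<317.066N. \]

If $L\le16N$, then $n_5=15N$, and \eqref{eqC} gives
\[ R\ \ge\ \frac{844.618+976+\frac{976}3+720}{317.066+\frac{976}3+912}-O(\eps)\ >\ 1.84376-O(\eps). \]
If $L>16N$, then $L\ge L'-11$ and $L'\ge16N$, so $L+n_5\ge31N-11$. Now \eqref{eqD} gives
\[ R\ \ge\ \frac{844.618+64\cdot31}{317.066+64\cdot19}-O(\eps)\ >\ 1.845-O(\eps). \]
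Letting $K$ grow, we obtain $R\ge1.84376$. The proof uses only that the set of items in each bin has some feasible packing, so it also applies when items may be rearranged inside bins.
\end{proof}

\section{Online class constrained bin packing (CLCBP)}\label{cl}

\begin{theorem}\label{thcl}
For every $t\ge2$, every online algorithm for CLCBP has competitive ratio at least
\[ R_t=2-\frac{91t-41}{144t^2-41}. \]
In particular, $R_2=\frac{929}{535}>1.7364$ and $R_3=\frac{2278}{1255}>1.8151$.
\end{theorem}

The first stage is that of \cite{Var}: tiny items of distinct colors force the algorithm to use up all the colors of many bins. We then present the construction of Section~\ref{ko} in a single new color. Finally, we add items of size almost $1$ to the offline bins that would otherwise hold only tiny items.

Suppose that some algorithm has competitive ratio below $R_t$. Let $M$ be large and suitably divisible, let $n=(t-1)M$, and let $\sigma$ be as in Lemma~\ref{opt1}. All inputs below have optimal cost at least $n/t$. So for large $M$, each of them satisfies
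\begin{equation}\label{assume}
ALG\le R_t\cdot OPT-1 .
\end{equation}

Present $n$ tiny items of distinct colors, where an item is large if it opens a bin. Apply Lemma~\ref{search} to the interval $(0,2^{n+1})$, and give the $i$th item the size $\sigma t^{x_i-2^{n+1}}\le\sigma/t$. Let $\theta'$ be the threshold and let $s=\sigma t^{\theta'-2^{n+1}}$. Every large item has size above $s$, and every small item has size at most $s/t$.

\begin{lemma}\label{full}
At least $(2-R_t)n$ bins of the algorithm contain $t$ tiny items.
\end{lemma}
\begin{proof}
Let $X$ be the number of bins used. Form $\lfloor(n-X)/t\rfloor$ disjoint sets of $t$ small items. For each set, present an item of size $1-s$ with the color of one of its members. The optimal cost is $n/t$, while each new item needs a new bin of the algorithm. By \eqref{assume}, $X+(n-X)/t\le R_tn/t$, that is, $(t-1)X\le(R_t-1)n$. The number of bins with $t$ items is at least $n-(t-1)X$.
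\end{proof}

We do not present the items of size $1-s$ in what follows. Fix exactly $(2-R_t)n$ bins with $t$ tiny items and call them \emph{blocked}. Their colors will not be used again.

Continue with the construction of Section~\ref{ko} for $k=1$, using one new color for all its items. For the purposes of that construction, ignore the tiny items. Let $A(I)$ be the number of bins that receive items of the new color on the input $I$. Lemma~\ref{master} applies to these costs. Put
\[ a=(t-1)\Big(\frac{R_t-1}t-(2-R_t)\Big),\qquad b=1+\frac{R_t-1}t<\frac32 . \]
Substituting the value of $R_t$ shows that $a=\frac{13}{12}-\frac{103}{144}b$.

\subsection{The analysis}

\begin{lemma}\label{reduce}
For $I\in\{F,F',J_1,J_2,J_3\}$ we have $A(I)\le aM+bV(I)-1$.
\end{lemma}
\begin{proof}
Let $V=V(I)\ge M/12$ and $p=(t-1)(M-V)/t\le\frac{11n}{12t}$. After $I$, present $p$ items of size $1-\sigma$. Give them distinct colors, taken from tiny items outside the blocked bins. There are enough such colors, since
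\[ 1-t(2-R_t)=\frac{53t^2+41t-41}{144t^2-41}\ge\frac{11}{12t}. \]
Indeed, the left-hand side is $253/535>11/24$ for $t=2$, and it exceeds $53/144>11/36$ for $t\ge3$.

An offline solution packs each of the $p$ new items with $t$ tiny items, one of which has its color. It adds $t-1$ tiny items to each of the $V$ bins of Lemma~\ref{opt1}. As $tp+(t-1)V=n$, all items are packed into $V+p$ bins.

For the algorithm, the blocked bins, the $A(I)$ bins with the new color, and the $p$ bins with items of size $1-\sigma$ are all distinct. By \eqref{assume},
\[ (2-R_t)n+A(I)+p\le R_t(V+p)-1, \]
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thcl}]
For $k=1$ we have $Y_2=A(F)$ and $Y=A(F')$, and $A(I_i)-n_i\le Y$ for $i=0,1$.

If $L\le M/2$, then \eqref{eq1} gives
\[ \tfrac1{12}A(F)+\tfrac14A(F')+\tfrac13A(J_2)+\tfrac13A(J_3)\ge\tfrac{13}{12}M. \]
The same combination of the values $V$ is $\frac{103}{144}M$. By Lemma~\ref{reduce}, the left-hand side is at most $(a+\frac{103}{144}b)M-1=\frac{13}{12}M-1$, a contradiction.

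If $L>M/2$, we use $Y=A(J_1)-L$ in the term of \eqref{eq1} with $i=0$, and obtain
\[ \tfrac1{12}A(F)+\tfrac1{12}A(F')+\tfrac16A(J_1)+\tfrac13A(J_2)+\tfrac13A(J_3)\ge\tfrac76M-\tfrac16 . \]
The same combination of the values $V$ is $\frac{111}{144}M$. So the left-hand side is at most $(\frac{13}{12}+\frac b{18})M-1<\frac76M-1$, which is again a contradiction.
\end{proof}

\section{Summary}

We improved the lower bounds of \cite{Var} for all three problems, with the largest gain for square packing. We did not determine the optimal competitive ratio of any of them. For square packing, it is now known to lie between $1.8437$ and $2.0885$, and it remains open whether it is below $2$. Our proof does not use the fact that an online algorithm must fix the position of each square, and this restriction may lead to higher bounds.

\end{document}
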